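# Real spectra of $\mathcal{PT}$-symmetric Hamiltonians with running couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that the Hamiltonians $p^2\pm x^4\log(ix)$, which model unstable effective potentials, have real spectra. This is proved here for every coupling strength, with the logarithm replaced by any regularly varying coupling that obeys a dispersion relation with positive weight. For positive running couplings the result extends to the deformations $x^{2M}(ix)^\epsilon$ with $\epsilon\ge0$. Earlier proofs for widely separated Stokes wedges require a homogeneous potential; a convexity argument in two complex variables removes this requirement. The Higgs-type Hamiltonian $p^2-x^4\log(x^2)$ is shown to have at least two, but only finitely many, real levels.

---

Radiative corrections multiply a quartic potential by a logarithm, and the outcome can be complex or unbounded below. Bender, Hook, Mavromatos, and Sarkar [1] proposed to read such potentials as $\mathcal{PT}$ symmetric. They studied a toy model, a supergravity model, and a Higgs model,

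$$H=p^2+gx^4\log(ix),\tag{1}$$
$$H=p^2-gx^4\log(ix),\tag{2}$$
$$H=p^2-gx^4\log(x^2),\tag{3}$$

at $g=1$. Numerical eigenvalues, classical orbits, and formal WKB estimates led them to conclude that (1) and (2) have positive spectra and that (3) has four real levels.

What has been proved about such problems depends on the *level*, which is the number of Stokes wedges between the two in which the eigenfunctions decay. At level one, Dorey, Dunning, and Tateo [2] proved reality for $x^2(ix)^\epsilon$, and Shin [3] proved it for a class of polynomials. Shin also raised the question of higher levels. There, reality of the whole spectrum is known for pure powers [4–6], and Ramond [7] has recently added simplicity for $ix^{2n+1}$. These proofs rotate one level into the next, which requires homogeneity. For general $\mathcal{PT}$-symmetric polynomials, finitely many eigenvalues may be complex [8]. We know of no earlier proof that covers the inhomogeneous level-two Hamiltonian (1).

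This Letter treats (1) and (2) as members of a large class. Put $z=ix$. By a *running coupling* we mean a function $\lambda(z)$ that is analytic for $\operatorname{Re}z>0$, is real for $z>0$, and has $\operatorname{Im}\lambda\ge0$ in the first quadrant. By Nevanlinna's representation, this is equivalent to the dispersion relation

$$\lambda(z)=a+bz^2+\int_{[0,\infty)}\Big(\frac1{1+t}-\frac1{t+z^2}\Big)d\nu(t),\tag{4}$$

with $a$ real, $b\ge0$, $\nu\ge0$, and $\int(1+t)^{-2}d\nu<\infty$. We also require that $\lambda>0$ for large real $z$ and that $z\lambda'/\lambda\to\kappa$ as $z\to\infty$, uniformly in closed subsectors. Then $0\le\kappa\le2$. The choice $a=b=0$, $d\nu=g\,dt/2$ gives $\lambda=g\log z$.

For an integer $M\ge1$ and real $\epsilon\ge0$, consider

$$H=p^2+x^{2M}(ix)^\epsilon\lambda(ix).\tag{5}$$

Write $N=2M+\epsilon$ and $m=N+\kappa$, and assume that $m>2$. The eigenfunctions must decay in the level-$M$ wedges

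$$|(m+2)\arg z\mp(M+1)\pi|<\pi.\tag{6}$$

**Theorem 1.** *Suppose that one of the following holds:*

- *(A) $\lambda(z)>0$ for all $z>0$;*
- *(B) $M=1$;*
- *(C) $M=2$ and $\epsilon=0$.*

*Then (5) has infinitely many eigenvalues $E_n$. All are real and positive, and all are simple zeros of the spectral determinant. If $r_n^N\lambda(r_n)=E_n$, then as $n\to\infty$*

$$n\sim\frac{\Gamma(1+1/m)\sin(M\pi/m)}{\sqrt\pi\,\Gamma(3/2+1/m)}\,r_n\sqrt{E_n}.\tag{7}$$

Cases (B) and (C) cover $\pm x^4\lambda(ix)$ for every running coupling, so they cover (1) and (2) for all $g>0$. For these two models $r_n\sim(4E_n/g\log E_n)^{1/4}$, and (7) proves the WKB formulas of Ref. [1]. Case (B) also includes $x^2(ix)^\epsilon\log(ix)$ for $\epsilon>0$, and the asymptotically free potential $-x^4/\log(1+ix)$. The condition $\epsilon\ge0$ cannot be dropped: for $\lambda=1$, $M=1$ or $2$, and $-1<\epsilon<0$, almost all eigenvalues are complex [6].

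The theorem also gives results for polynomials. On $L^2(\mathbb R)$ the following Hamiltonians have entirely real spectra:

$$\begin{aligned}&p^2+ia_5x^5+a_4x^4+ia_3x^3+a_2x^2&&(a_5>0,\ a_4\in\mathbb R,\ a_3,a_2\ge0),\\&p^2+x^4+\beta x^2+ihx&&(h\in\mathbb R,\ 27h^2\le8\beta^3).\end{aligned}\tag{8}$$

The first is case (C) with $\lambda=a_5z+a_4-a_3/z-a_2/z^2$. It contains the oscillator $x^2+igx^5$, whose reality for all $g$ was reported on numerical grounds [9].

For the second, use parity to make $h\le0$, and write $h=4d^3-2\beta d$ with $0\le d\le\sqrt{\beta/6}$. The shift $x\to x+id$ gives case (C) with $\lambda=1-4d/z-(\beta-6d^2)/z^2$, up to a real additive constant. Reality therefore persists up to the classical Yang–Lee edge, where two stationary points of the potential merge.

The potential in (3) is not analytic across the imaginary axis, so a matching rule is needed. We take the logarithm to be real on the real axis. We require eigenfunctions to be continuously differentiable at $x=0$ and to decay in the same wedges as for (2).

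**Theorem 2.** *For every $g>0$, the Hamiltonian (3) has infinitely many eigenvalues, of which only finitely many are real. The real ones are positive, their number with multiplicity is even, and at least two of them are distinct. For each $n$, if $g$ is small enough, the $n$ eigenvalues of least modulus are real and simple.*

**Analysis of the decaying solutions:** With $u(z)=z^N\lambda(z)$, the Schrödinger equation for (5) is $y''=[(-1)^{M+1}u+E]y$. We embed it in a family with complex coupling,

$$y''=(e^{-s}u+E)\,y,\qquad s\in\mathbb C,\tag{9}$$

and work in closed subsectors of $\operatorname{Re}z>0$. By (4), $\lambda=O(|z|^2+|z|^{-2})$. Thus $u$ is bounded near $0$, and $y(0)$ and $y'(0)$ exist independently of the direction of approach. At infinity, $\arg u-m\arg z\to0$, $|u|=|z|^{m+o(1)}$, and $u^{(j)}/u=O(z^{-j})$.

We use the Liouville–Green theorem [10]. The equation $y''=(Q+q)y$ has a solution $Q^{-1/4}\exp(-\int\sqrt Q\,dz)$ up to a relative error of at most $e^{\mathcal V}-1$, where

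$$\mathcal V=\int\big|Q^{-1/4}(Q^{-1/4})''-qQ^{-1/2}\big|\,|dz|.$$

The integral runs to infinity along a path on which $\operatorname{Re}\int\sqrt Q\,dz$ does not decrease. The derivative of the error obeys the same bound multiplied by $|Q|^{1/2}$. The solution is constructed by successive approximations.

Take $Q=e^{-s}u$ and $q=E$. Let $\xi=\int^z\sqrt u\,dz$, with a real base point beyond any zero of $u$, and use half-lines in the $\xi$ plane as paths. Since $m>2$, $\mathcal V\to0$ at infinity. For $|\operatorname{Im}s|<(m+4)\pi/2$ we obtain a solution $y(z;s,E)$ of (9) with

$$y\sim e^{s/4}u^{-1/4}\exp(-e^{-s/2}\xi),\qquad y'\sim-e^{-s/2}u^{1/2}y\tag{10}$$

in the wedge $|(m+2)\arg z-\operatorname{Im}s|\le\pi$. Up to a factor, it is the only solution that decays inside this wedge. It is analytic in $s$, entire in $E$, and satisfies $\overline{y(\bar z;\bar s,\bar E)}=y(z;s,E)$.

The entire functions $y(0)$ and $y'(0)$ have order at most $\rho=\frac12+\frac1m<1$ in $E$. Indeed, on a ray inside the wedge, $\mathcal V\le|E|^{\rho+o(1)}$ at $|z|=|E|^{1/m}$. Gronwall's inequality from there to $0$ costs a further factor of at most $\exp|E|^{\rho+o(1)}$.

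Put $Y_j=y(\,\cdot\,;s+i\pi j,E)$ and $W[f,h]=fh'-f'h$, and define

$$T_k(s,E)=W[Y_{-k-1},Y_{k+1}].\tag{11}$$

This function is analytic for $|\operatorname{Im}s|<(m-2k+2)\pi/2$. The spectral determinant of (5) is $T_M(0,E)$. Evaluating (10) on the common edge of two adjacent wedges gives $T_0=2i$.

Integration by parts along a ray $z=re^{i\alpha}$ inside the wedge gives

$$J\equiv-\overline{y(0)}\,y'(0)=\int_0^\infty\Big[e^{-i\alpha}|y'|^2+e^{i\alpha}(e^{-s}u+E)|y|^2\Big]dr.\tag{12}$$

**Analysis of the supergravity Hamiltonian (2) and case (B):** We prove a step from level $k-1$ to level $k$, whose first instance settles case (B). The argument adapts Refs. [2–4]. The function $\Theta_h$ below is a version of Ramond's symmetrized cross-ratio [7], and its use to prove simplicity follows that paper.

Fix a real $s$ and an integer $k$ with $1\le k\le M$. Let $0<\alpha<\pi/2$, and suppose that $\tau=(k+1)\pi-(N+2)\alpha$ lies in $(0,\pi)$. The ray lies inside the wedge of $Y=Y_{k+1}$ because $|\kappa\alpha-\tau|<\pi$. By (12),

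$$\operatorname{Im}\big(e^{i(\alpha+\tau)}J\big)=\int_0^\infty\Big\{\sin\tau\,|Y'|^2+\big[e^{-s}r^N\operatorname{Im}\lambda+\operatorname{Im}(e^{i(2\alpha+\tau)}E)\big]|Y|^2\Big\}dr.\tag{13}$$

First take $\alpha=k\pi/(N+1)$, so that $\tau=\pi-\alpha$. For real $E$ we have $T_k=-2i\operatorname{Im}J$. Hence, for $t\ge0$,

$$|T_k(s,-t)|\ge2\sin\alpha\int_0^\infty\big(|Y'|^2+t|Y|^2\big)dr>0.\tag{14}$$

Next fix $E$ with $\operatorname{Im}E<0$, and take $\alpha=(k\pi-\eta)/N$ with $\eta>0$ small. Then $\alpha<\pi/2$ and $2\alpha+\tau=\pi+\eta$, and both $\tau$ and $\alpha+\tau$ lie in $(0,\pi)$. The right side of (13) is positive, so $J$ cannot lie in $(-\infty,0]$. It follows that for every $h>0$ the entire function

$$f_h(E)=Y_{k+1}'(0)-hY_{k+1}(0)$$

has no zeros with $\operatorname{Im}E<0$.

**Lemma 1.** *If $T_{k-1}(s+i\pi,E)\ne0$ for $\operatorname{Im}E>0$, then all zeros of $T=T_k(s,\cdot)$ are positive and simple.*

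*Proof.* Write $F^*(E)=\overline{F(\bar E)}$, and let $O(T)$ denote $T$ times an analytic function. Since $W[Y_{-k-1},Y_{1-k}]=2i$,

$$Y_{k+1}=C\,Y_{-k-1}+\frac T{2i}Y_{1-k},\qquad C(E)=\frac i2T_{k-1}(s+i\pi,E).$$

Evaluate this at $0$, and also take its Wronskian with $Y_{k-1}$. Because $W[Y_{k-1},Y_{k+1}]=2i$ and $W[Y_{k-1},Y_{-k-1}]=2iC^*$, we get

$$f_h=Cf_h^*+O(T),\qquad CC^*=1+O(T).\tag{15}$$

The functions $f_h^*$ and $C$ have order less than one and no zeros in the upper half-plane. Their Hadamard products therefore give $|f_h/f_h^*|\le1$ and $|C^*/C|\le1$ there. So

$$\Theta_h=(f_h/f_h^*)^2\,C^*/C$$

satisfies $|\Theta_h|\le1$ for $\operatorname{Im}E>0$.

The zeros of $T$ are symmetric about the real axis. Suppose that $E_0$ is a zero in the upper half-plane, or a multiple real zero. For all $h$ but at most one, $f_h(E_0)\ne0$, and then (15) gives $\Theta_h=1+O(T)$ near $E_0$.

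If $\operatorname{Im}E_0>0$, the maximum principle gives $\Theta_h\equiv1$. If $E_0$ is a multiple real zero, the same conclusion holds. Otherwise $\Theta_h-1$ would vanish to a finite order of at least two, and would have positive real part somewhere in an upper half-disk.

Thus $|f_h/f_h^*|\equiv1$, and so $f_h\equiv C(E_0)f_h^*$. Using two values of $h$, we find that $Y_{k+1}=C(E_0)Y_{-k-1}$ for all $E$. Then $T\equiv0$, contrary to (14). Positivity also follows from (14). ∎

Since $T_0=2i$, Lemma 1 proves reality, positivity, and simplicity in case (B), and in particular for (2).

**Analysis of the toy Hamiltonian (1) and cases (A) and (C):** Let $1\le k\le M-1$. Assume inductively that $T_k(s,\cdot)$ has only positive zeros for every real $s$. We must show that it has no zeros in the upper half-plane when $\operatorname{Im}s=\pi$. For a pure power this follows by rescaling $z$. In general we exclude zeros on a second set of parameters and then interpolate between the two sets.

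Let $L=N-2k+2$, so that $L\ge4$. If $\lambda>0$ on the positive axis, put $c=0$. Otherwise we are in case (C), with $N=4$ and $k=1$, and we put $c=-\min_{z>0}u>0$. The minimum is attained because $u(0+)=0$ and $u>0$ for large $z$.

**Lemma 2.** *If $0\le\delta<\pi/2$, $\operatorname{Im}s=L\delta$, and $t\ge0$, then $T_k(s,\,ce^{-s}-te^{-2i\delta})\ne0$.*

*Proof.* A function of the form (4) that is nonnegative for $z>0$ can be written as

$$\frac{\lambda(z)}z=\frac{\lambda(0+)}z+bz+\int\frac{d\nu(v)}{v\,(z+v/z)}.$$

Hence it satisfies $\operatorname{Re}(\lambda/z)\ge0$ for $\operatorname{Re}z>0$.

Define two directions by

$$\alpha_\pm=\delta+\frac{2k+1}{N+2}\Big(\pm\frac\pi2-\delta\Big).$$

They obey $-\pi/2<\alpha_-<\delta<\alpha_+<\pi/2$ and

$$(N+2)\alpha_\pm=L\delta\pm(k+1)\pi\mp\pi/2-\delta.\tag{16}$$

Since $0\le\kappa\le2$, we have $|\kappa\alpha_\pm\mp\pi/2-\delta|<\pi$. So $\alpha_\pm$ lies inside the wedge of $Y_\pm\equiv Y_{\pm(k+1)}$.

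Suppose first that $c=0$. Applying (12) and (16) on the two rays gives

$$\mp\operatorname{Im}(e^{i\delta}J_\pm)=\int_0^\infty\Big[\sin|\alpha_\pm-\delta|\,\big(|Y_\pm'|^2+t|Y_\pm|^2\big)+|e^{-s}|r^N\operatorname{Re}(e^{-i\alpha_\pm}\lambda)|Y_\pm|^2\Big]dr>0.$$

If $Y_+$ and $Y_-$ were proportional, $J_+$ would be a positive multiple of $J_-$. The opposite signs exclude this.

Now suppose that $c>0$. Put $\zeta=z^2$, and let the minimum of $u=\zeta^2\lambda$ occur at $\zeta_*>0$. Then $u+c=(\zeta-\zeta_*)^2\Psi$, where $\Psi$ is the second divided difference of $u$ at $\zeta_*,\zeta_*,\zeta$. From (4),

$$\Psi=a+b(\zeta+2\zeta_*)+\int\Big[\frac1{1+v}-\frac{v^2}{(v+\zeta_*)^2(v+\zeta)}\Big]d\nu(v).$$

Thus $\Psi$ is again of the form (4). It is nonnegative for $z>0$, so $\operatorname{Re}(\Psi/z)\ge0$.

Consider the contour $z^2=\zeta_*+i\sigma e^{i\delta}$, $\sigma\in\mathbb R$. It stays in $\operatorname{Re}z>0$, and its ends have the directions $\delta/2\pm\pi/4=\alpha_\pm$. On it,

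$$dz=\frac{ie^{i\delta}}{2z}d\sigma,\qquad e^{-s}u+E=-e^{-2i\delta}\big(|e^{-s}|\sigma^2\Psi+t\big).$$

If $T_1=0$, a nonzero solution $y$ decays at both ends. Integrating $d(\bar yy')=|y'|^2d\bar z+(e^{-s}u+E)|y|^2dz$ then gives

$$\int_{-\infty}^\infty\Big[\frac{|y'|^2}{\bar z}+\frac{|e^{-s}|\sigma^2\Psi+t}{z}|y|^2\Big]d\sigma=0.$$

The real part of the left side is positive, which is a contradiction. ∎

For (2), the case $\delta=0$ also gives the explicit bound $E_0>g/(4e)$.

The interpolation uses a form of Bochner's tube theorem [11]. We include the standard proof by analytic disks.

**Lemma 3.** *Let $F(w_1,w_2)$ be analytic near the set $0\le\operatorname{Im}w_1,\operatorname{Im}w_2<1$. Suppose that $F\ne0$ at every point of this set where $w_1$ or $w_2$ is real. Then $F\ne0$ at every point of the set where $\operatorname{Im}w_1+\operatorname{Im}w_2<1$.*

*Proof.* Fix such a point. Choose smooth functions $\varphi_1,\varphi_2$ on the unit circle with disjoint supports, values in $[0,1)$, and mean values $\operatorname{Im}w_1,\operatorname{Im}w_2$. This is possible because the two means add up to less than one. Let $h_j$ be analytic in the unit disk, with $\operatorname{Im}h_j=\varphi_j$ on the circle and $h_j(0)=i\operatorname{Im}w_j$. For $0\le\theta\le1$, put

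$$G_\theta=F(\operatorname{Re}w_1+\theta h_1,\ \operatorname{Re}w_2+\theta h_2).$$

At each point of the circle one argument of $F$ is real, so $G_\theta$ does not vanish there. Its number of zeros in the disk is therefore independent of $\theta$. Since $G_0$ is a nonzero constant, $F(w_1,w_2)=G_1(0)\ne0$. ∎

Apply Lemma 3, for each choice of sign, to

$$F=T_k\big(s,\ ce^{-s}-e^{-\pi w_1\pm\pi w_2}\big),\qquad s=\tfrac12L\pi w_1.$$

This function is analytic on the required set because $m\ge N$. If $w_2$ is real, then $F\ne0$ by Lemma 2. If $w_1$ is real and $w_2$ is not, then $s$ is real and the energy is not, so $F\ne0$ by the inductive hypothesis.

Now set $\operatorname{Im}w_1=2/L$, which makes $\operatorname{Im}s=\pi$. Lemma 3 excludes zeros for

$$\arg(E-ce^{-s})=\pi-\frac{2\pi}L\pm\pi\operatorname{Im}w_2,\qquad0\le\operatorname{Im}w_2<1-\frac2L.$$

These angles fill the interval $(0,\,2\pi-4\pi/L)$, which contains $(0,\pi)$ because $L\ge4$. Since $ce^{-s}$ is real, $T_k(s,E)\ne0$ throughout $\operatorname{Im}E>0$.

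Lemma 1 now applies at level $k+1$. By induction, all zeros of $T_M(0,\cdot)$ are positive and simple in cases (A) and (C).

**Analysis of the high-lying levels:** To prove (7), take $s=0$ and $E=-t\to-\infty$, and use the ray $\alpha=M\pi/(N+1)$. On this ray $Y=Y_{M+1}$ satisfies $Y_{rr}=QY$, where

$$Q=Q_0+te^{i\phi},\qquad Q_0=(-1)^{M+1}e^{2i\alpha}u,\qquad\phi=2\alpha-\pi.$$

As $r\to\infty$, $\arg Q_0\to\vartheta=(m+2)\alpha-(M+1)\pi$. Both $\phi$ and $\vartheta$ lie in $(-\pi,\pi)$, and $|\vartheta-\phi|=|\kappa-1|\alpha<\pi/2$. So, beyond a fixed radius $R$, $Q$ avoids a sector around the negative axis and $|Q|$ is comparable to $|Q_0|+t$.

The Liouville–Green theorem with this $Q$ and $q=0$ has $\mathcal V=O(t^{-1/2})$ on $[R,\infty)$. On $[0,R]$, the size of $(Y,Y')$ changes by at most a factor $e^{O(\sqrt t)}$. We bound $|T_M|$ below by (14) and above by $2|Y(0)Y'(0)|$, and obtain

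$$\log|T_M(0,-t)|=2\operatorname{Re}\int_R^\infty\big(\sqrt Q-\sqrt{Q_0}\big)dr+O(\sqrt t).$$

Put $r=r_tv$, where $u(r_t)=t$. Then $Q_0/t\to e^{i\vartheta}v^m$. The integrand divided by $\sqrt t$ is bounded by a multiple of $\min(1,v^{-m'/2})$ for any $m'$ with $2<m'<m$. Dominated convergence and the identity $\phi/2+(\phi-\vartheta)/m=M\pi/m-\pi/2$ give

$$\log|T_M(0,-t)|\sim2I_m\sin(M\pi/m)\,r_t\sqrt t,\tag{17}$$

where

$$I_m=\int_0^\infty\big(\sqrt{1+v^m}-v^{m/2}\big)dv=\frac{\Gamma(1+1/m)\Gamma(1-\rho)}{2\rho\sqrt\pi}.$$

Valiron's theorem [12] concerns an entire function $F$ of order less than one with only positive zeros. It states that if $\log|F(-t)|$ is regularly varying with index $\rho\in(0,1)$, then the number of zeros below $t$ is asymptotic to $\pi^{-1}\sin(\pi\rho)\log|F(-t)|$. Applied to (17), it gives (7) and completes the proof of Theorem 1.

**Analysis of the Higgs Hamiltonian (3):** For $\operatorname{Re}x>0$ the Schrödinger equation is $\psi''=(-u-E)\psi$ with $u=2gx^4\log x$. This has the form (9) in the variable $x$. The solution $\psi(x)=y(x;-i\pi,-E)$ decays for $-\pi/3<\arg x<0$. The solution that decays in the mirror wedge is $\tilde\psi(-x)$, where $\tilde\psi=y(\,\cdot\,;i\pi,-E)$. The eigenvalues are thus the zeros of

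$$D(E)=-\psi(0)\tilde\psi'(0)-\psi'(0)\tilde\psi(0),$$

which is a real entire function of order at most $3/4$.

Let $J=-\overline{\psi(0)}\psi'(0)$. On the positive axis, $\operatorname{Im}(\bar\psi\psi')$ has derivative $-\operatorname{Im}E\,|\psi|^2$, and by (10) it tends to $-1$. Hence $\operatorname{Im}J\ge1$ for $\operatorname{Im}E\le0$, with equality for real $E$. The function $\mu(E)=-\psi'(0)/\psi(0)$ is therefore analytic on the closed lower half-plane, with $\operatorname{Im}\mu>0$. For real $E$,

$$D=2\operatorname{Re}J=2\,\frac{\operatorname{Re}\mu}{\operatorname{Im}\mu}.\tag{18}$$

On the ray $\arg x=-\pi/10$, Eq. (12) gives

$$\operatorname{Re}J=\int_0^\infty\Big[\cos\tfrac\pi{10}\,\big(|\psi'|^2-E|\psi|^2\big)+\tfrac\pi5gr^4|\psi|^2\Big]dr.$$

So $D>0$ for $E\le0$.

To find $\mu$ at large $|E|$, write $K=\sqrt{-E}$ with $0\le\arg K\le\pi/2$, and put $\omega=e^{-i\pi/6}K$. On the ray $\arg x=-\pi/6$,

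$$\psi_{rr}=(U+\omega^2)\psi,\qquad U=2gr^4(\log r-i\pi/6).$$

Write $\psi/\psi(0)=e^{-\omega r}+\chi$. Then $\chi(0)=0$ and

$$-\chi''+(U+\omega^2)\chi=-Ue^{-\omega r},\qquad e^{-i\pi/6}\mu=\omega+\int_0^\infty U\,(e^{-\omega r}+\chi)\,e^{-\omega r}dr.$$

Multiply the first equation by $\bar\chi\bar\omega/|\omega|$, integrate, and take the real part. Since $|\arg\omega|\le\pi/3$, the function $\operatorname{Re}(\bar\omega U/|\omega|)$ is uniformly bounded below. This gives $\|\chi\|_2=O(|\omega|^{-2})\|Ue^{-\omega r}\|_2$. Evaluating the remaining Laplace integral, we find that uniformly for $\operatorname{Im}E\le0$,

$$\mu=K+\frac{3g}{2K^5}\Big(\log2K-\frac{\Gamma'(5)}{\Gamma(5)}\Big)+O\big(|K|^{-11}\log^2|K|\big).\tag{19}$$

For positive $E$ we have $K=i\sqrt E$, so (18) and (19) give

$$D(E)\sim\frac{3\pi g}{2E^3}\qquad(E\to+\infty).$$

Thus $D$ has finitely many real zeros, and their number with multiplicity is even. Also, $D$ is not a polynomial. Since its order is less than one, it has infinitely many zeros.

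The existence of real zeros follows from a sum rule of the kind familiar from trace formulas. By (19), $\mu^2+E=O(|E|^{-2}\log|E|)$ in the lower half-plane, so its integral along the real axis vanishes. The imaginary part of that integral gives

$$\int_{-\infty}^\infty\operatorname{Re}\mu\;\operatorname{Im}\mu\;dE=0.$$

Here $\operatorname{Im}\mu>0$ everywhere, and $\operatorname{Re}\mu>0$ both for $E\le0$ and for large positive $E$. So $\operatorname{Re}\mu$ is negative somewhere in between, and $D$ has at least two distinct positive zeros.

Finally, rescale $x\to\ell x$, where $\ell>1$ solves $g\ell^6\log\ell^2=1$. This turns $\ell^2H$ into

$$p^2-x^4(1+\eta\log x^2),\qquad\eta=1/\log\ell^2,$$

and $\eta\to0$ as $g\to0$. On the ray $\arg x=-\pi/6$ with $|x|\ge1$, the integrand of $\mathcal V$ has an integrable majorant that is uniform for small $\eta$ and bounded $E$. The successive approximations therefore converge term by term as $\eta\to0$, and $D$ tends locally uniformly to a spectral determinant of $p^2-x^4$.

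By Theorem 1, the zeros of this limit are real, simple, and infinite in number. Hurwitz's theorem and the reality of $D$ now give the last assertion of Theorem 2. ∎

The real levels of (3) are the energies at which its real potential is reflectionless, in the sense of Ref. [13]. The logarithmic term in (19), which comes from the singularity at $x=0$, is what makes their number finite. A related loss of real levels has been seen numerically for nonanalytic powers [14]. If the Higgs logarithm is instead continued as $\log[(ix)^2]$, then (3) becomes (2) with coupling $2g$, and every level is real. Whether the Higgs model has broken $\mathcal{PT}$ symmetry therefore depends on the choice of branch.

Some questions remain open. We have not proved that (3) has exactly four real levels at $g=1$, or that its lowest level is real outside weak coupling. Theorem 1 excludes the endpoint $m=2$, and it does not cover sign-changing couplings when $M\ge2$ and $N>4$. All the results are quantum mechanical, and they do not settle vacuum stability in field theory.

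---

[1] C. M. Bender, D. W. Hook, N. E. Mavromatos, and S. Sarkar, arXiv:1506.01970.

[2] P. Dorey, C. Dunning, and R. Tateo, J. Phys. A **34**, 5679 (2001).

[3] K. C. Shin, Commun. Math. Phys. **229**, 543 (2002); arXiv:math-ph/0201013.

[4] K. C. Shin, arXiv:hep-ph/0207251.

[5] A. Eremenko, arXiv:1510.02504.

[6] A. Eremenko and A. Gabrielov, arXiv:1711.06910.

[7] T. Ramond, arXiv:2612.06010. That paper attributes the simplicity argument at level one to D. T. Trinh.

[8] K. C. Shin, arXiv:1008.0905.

[9] A. V. Smilga, arXiv:0808.0575.

[10] F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chap. 6. For polynomial potentials, the solutions (10) are those of Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient* (North-Holland, Amsterdam, 1975).

[11] S. Bochner, Ann. Math. **39**, 14 (1938); L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed. (North-Holland, Amsterdam, 1990), Sec. 2.5.

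[12] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, Cambridge, 1987), Sec. 7.2.

[13] Z. Ahmed, C. M. Bender, and M. V. Berry, arXiv:quant-ph/0508117.

[14] C. M. Bender, D. W. Hook, and L. R. Mead, arXiv:0807.0424; M. B. Soley, C. M. Bender, and A. D. Stone, arXiv:2209.05426.
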